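\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum scattered linear sets of $\PG(r-1,q^n)$, $rn$ odd,\\ and quasi-MRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $rn$ is even, the largest rank of a scattered $\F_q$-linear set of $\PG(r-1,q^n)$ is known to be $rn/2$. We treat the case of $rn$ odd, and show that the largest rank is $(rn-1)/2$ for every prime power $q$ as soon as $r\geq 2n-5$. For $n=5$ we prove this for all odd $r\geq 3$. Thus, for each $n$, the problem is settled for every $q$ in all but finitely many dimensions.

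We also show that, for all $q$, $n$ and $h\leq n-2$, and for $r$ above an explicit bound, the largest $h$-scattered subspaces of $V(r,q^n)$ have dimension $\lfloor rn/(h+1)\rfloor$. Consequently $\F_{q^n}$-linear rank distance codes attain the integer part of the Singleton bound in all large lengths.
\end{abstract}

\section{Introduction}

Let $V=V(r,q^n)$ be a vector space of dimension $r$ over $\F_{q^n}$. A $k$-dimensional $\F_q$-subspace $U$ of $V$ determines the point set
\[
L_U=\{\la u\ra_{\F_{q^n}} \colon u\in U,\ u\neq 0\}
\]
of $\PG(V,\F_{q^n})=\PG(r-1,q^n)$, called an \emph{$\F_q$-linear set of rank $k$}. Both $U$ and $L_U$ are called \emph{scattered} if no one-dimensional $\F_{q^n}$-subspace meets $U$ in $\F_q$-dimension greater than one. They are \emph{maximum scattered} if, in addition, $k$ is as large as possible. The survey \cite{Lavrauw} describes their role in the study of blocking sets, two-intersection sets, caps and semifields.

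Blokhuis and Lavrauw \cite{BL} proved that a scattered linear set has rank at most $rn/2$. After the constructions in \cite{BBL,BL,BGMP}, Csajb\'ok, Marino, Polverino and Zullo \cite[Theorem 2.4]{CMPZ17} showed that this rank occurs for all $r,n\geq 2$ with $rn$ even and all $q$.

Much less is known when $rn$ is odd, where the bound becomes $(rn-1)/2$. Direct sums give rank $(r-1)n/2+1$, which is optimal for $n=3$. Bartoli, Csajb\'ok, Marino and Trombetti \cite{BCMT} found scattered subspaces of dimension $7$ in $V(3,q^5)$ for infinitely many $q$ of characteristic $2$, $3$ and $5$. Lia, Longobardi, Marino and Trombetti \cite{LLMT} obtained dimension $n+2$ in $V(3,q^n)$, $n\geq5$ odd, for infinitely many $q$. This meets the bound only for $n=5$. To our knowledge, for $n\geq7$ the rank $(rn-1)/2$ had not been reached for any odd $r\geq 3$ and any $q$.

In Theorem \ref{thm:odd} we construct scattered linear sets of rank $(rn-1)/2$ for all odd $n$, all odd $r\geq 2n-5$ and all $q$. Proposition \ref{prop:five} adds the case $(r,n)=(3,5)$ for all $q$. So, for $r\geq2n-5$, the parity hypothesis in \cite[Theorem 2.4]{CMPZ17} can be dropped and the maximum rank is $\lfloor rn/2\rfloor$; see Theorem \ref{thm:main}. We do not decide the cases in which $n\geq7$ and $r$ are odd and $3\leq r\leq 2n-7$.

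Our construction joins several copies of the binomial $x^q+x^{q^{-1}}$ in a chain, and then adds $(n-1)/2$ vectors obtained from a symplectic form. This binomial is of Lunardon--Polverino type \cite{LP}, but its coefficient is one for which it is \emph{not} scattered. A chain with a single link has the shape of the subspaces in \cite{LLMT}. The use of an auxiliary extension of $\F_q$ follows \cite{BGMP,BGGMN,GN}.

\medskip

A spanning $\F_q$-subspace of $V$ is \emph{$h$-scattered} if it meets every $h$-dimensional $\F_{q^n}$-subspace in $\F_q$-dimension at most $h$. For $h\leq n-2$ and $r>h$, its dimension is at most $rn/(h+1)$ by \cite[Theorem 2.3]{CMPZ21}. Giannoni and Neri \cite[Theorem 1.1]{GN} recently proved that equality occurs when
\begin{equation}\label{eq:GN}
(h+1)\mid rn \quad\text{and}\quad r\geq \frac{h+1}{\gcd(n,h+1)}\bigl(h(n-h-2)+1\bigr);
\end{equation}
their method is extended to evasive subspaces in \cite{Giannoni}. Without the divisibility condition, they reach $\lfloor rn/(h+1)\rfloor$ for all large $r$ when $n-h-1$ divides $h+1$ \cite[Theorem 1.2]{GN}, and in certain further residue classes of $r$. In Section \ref{sec:h} we reach $\lfloor rn/(h+1)\rfloor$ for all large $r$, with no arithmetic condition on $n$, $h$ or $r$. Our bound on $r$ is independent of $q$ if $\gcd(n,h+1)=1$, and depends on $q$ otherwise. Section \ref{sec:codes} gives the consequences for rank distance codes.

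\section{Maximum scattered linear sets in $\PG(r-1,q^n)$, $rn$ odd}\label{sec:odd}

Throughout the paper $K=\F_{q^n}$, $\Tr$ is the trace from $K$ to $\F_q$, and $x^{q^{-1}}$ stands for $x^{q^{n-1}}$ when $x\in K$. An $\F_q$-subspace $U$ of $K^r$ is scattered if and only if
\begin{equation}\label{eq:crit}
U\cap\lambda U=\{0\}\quad\text{for each }\lambda\in K\setminus\F_q.
\end{equation}
From \eqref{eq:crit} one reads off the bound $2\dim_{\F_q}U\leq rn$. One also sees that $\{(x,x^q)\colon x\in K\}$ is scattered in $K^2$, and that $U_1\oplus U_2$ is scattered in $K^{r_1+r_2}$ if each $U_i$ is scattered in $K^{r_i}$.

Assume from now until Theorem \ref{thm:odd} that $n\geq 3$ is odd. We call a pair $(y,z)\in K^2$ \emph{normalized} if
\[
yz^q-y^qz\in\F_q^*.
\]
The first lemma is a finite field analogue of the normalized lift of a polygon with an odd number of vertices, familiar from the theory of friezes \cite{MOST}.

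\begin{lemma}\label{lem:norm}
For each $\lambda\in K\setminus\F_q$ there is $y\in K^*$ such that $(\lambda^q-\lambda)y^{q+1}\in\F_q^*$, that is, such that $(y,\lambda y)$ is normalized.
\end{lemma}

\begin{proof}
Since $n$ is odd, the order $1+q+\dots+q^{n-1}$ of $K^*/\F_q^*$ is congruent to $1$ modulo $q+1$. Hence every element of this group is a $(q+1)$-th power.
\end{proof}

The automorphism $x\mapsto x^{q^2}$ generates the Galois group of $K$ over $\F_q$. Therefore every $\F_q$-linear map $f\colon K\to K$ can be written in exactly one way as
\[
f(x)=\sum_{j=0}^{n-1}(f_jx)^{q^{2j}},\qquad f_j\in K,
\]
and each $f_j$ depends $\F_q$-linearly on $f$. For $0\leq e\leq n-1$, let $\cL_e$ be the space of those $f$ with $f_j=0$ for all $j>e$. We say that an $\F_q$-subspace $W$ of $\cL_e$ is \emph{separating} if, for every normalized pair $(y,z)$ and all $f,\tilde f\in W$,
\[
f(z)=\tilde f(y)\quad\text{implies}\quad f=\tilde f=0.
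\]

\begin{lemma}\label{lem:chain}
Let $W$ be a separating subspace of $\cL_e$. For $\bx=(x_1,\dots,x_e)\in K^e$ and $f\in W$, put $x_0=x_{e+1}=0$ and
\[
u(\bx,f)=\Bigl(x_1,\dots,x_e,\ \bigl(f_j+x_j^{q^{-1}}+x_{j+1}^{q}\bigr)_{j=0,\dots,e}\Bigr)\in K^{2e+1}.
\]
Then $U=\{u(\bx,f)\colon \bx\in K^e,\ f\in W\}$ is scattered, and $\dim_{\F_q}U=en+\dim_{\F_q}W$.
\end{lemma}

\begin{proof}
The map $u$ is $\F_q$-linear and injective, which gives the dimension. Suppose that $\lambda u(\bx,f)=u(\tilde\bx,\tilde f)$ with $\lambda\in K\setminus\F_q$, and put $d=\lambda^q-\lambda$. The first $e$ coordinates give $\tilde x_j=\lambda x_j$. The remaining ones then read
\begin{equation}\label{eq:link}
\lambda f_j-\tilde f_j=d\,x_{j+1}^q-(d\,x_j)^{q^{-1}},\qquad 0\leq j\leq e.
\end{equation}
Take $y$ as in Lemma \ref{lem:norm}, and put $z=\lambda y$ and $w_j=dy^qx_j$. As $c=dy^{q+1}$ lies in $\F_q^*$, we have $w_j=cx_j/y$, and so
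\[
y\,d\,x_{j+1}^q=c\,(x_{j+1}/y)^q=w_{j+1}^q,\qquad y\,(d\,x_j)^{q^{-1}}=w_j^{q^{-1}}.
\]
Multiplying \eqref{eq:link} by $y$ we get
\begin{equation}\label{eq:link2}
f_jz-\tilde f_jy=w_{j+1}^q-w_j^{q^{-1}},\qquad 0\leq j\leq e.
\end{equation}
Raise the $j$-th equation to the power $q^{2j}$ and add. Since $w_0=w_{e+1}=0$,
\[
f(z)-\tilde f(y)=\sum_{j=0}^{e}\Bigl(w_{j+1}^{q^{2j+1}}-w_j^{q^{2j-1}}\Bigr)=0.
\]
The pair $(y,z)$ is normalized, so $f=\tilde f=0$. Now \eqref{eq:link2} and $w_0=0$ give successively $w_1=\dots=w_e=0$. Thus $u(\bx,f)=0$, and \eqref{eq:crit} holds.
\end{proof}

It remains to find a separating subspace of dimension $(n-1)/2$, with $e$ as small as we can manage.

\begin{lemma}\label{lem:sep}
The space $\cL_{n-3}$ contains a separating subspace of dimension $(n-1)/2$.
\end{lemma}

\begin{proof}
Fix $\gamma\in K$ with $\Tr(\gamma)\neq0$, and consider the alternating form
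\[
\beta(a,b)=\Tr\bigl(\gamma(ab^q-a^qb)\bigr)=\Tr\bigl(a\,(\gamma b^q-(\gamma b)^{q^{-1}})\bigr)
\]
on $K$. If $(y,z)$ is normalized, then
\begin{equation}\label{eq:beta}
\beta(y,z)=(yz^q-y^qz)\Tr(\gamma)\neq0.
\end{equation}
The radical of $\beta$ is non-zero because $n$ is odd. It consists of the solutions of $\gamma^qb^{q^2}=\gamma b$, and the quotient of two non-zero solutions lies in $K\cap\F_{q^2}=\F_q$. Hence the radical is a one-dimensional space $\F_q\omega$.

Put $s=(n-1)/2$ and $E=\F_{q^s}$. The space $K/\F_q\omega$ with the form $\beta$, and the space $E^2$ with the form $\Tr_{q^s/q}\circ\det$, are non-degenerate symplectic spaces of dimension $2s$ over $\F_q$. They are therefore isometric. So there is an $\F_q$-linear surjection $\pi\colon K\to E^2$ with kernel $\F_q\omega$ such that
\[
\beta(a,b)=\Tr_{q^s/q}\bigl(\det(\pi(a),\pi(b))\bigr).
\]
For $\alpha\in E$, define the $\F_q$-linear map $T_\alpha\colon K\to K$ by
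\begin{equation}\label{eq:T}
\Tr\bigl(a\,T_\alpha(b)\bigr)=\Tr_{q^s/q}\bigl(\alpha\det(\pi(a),\pi(b))\bigr)\qquad\text{for all }a,b\in K.
\end{equation}
It depends $\F_q$-linearly on $\alpha$. We claim that, for a normalized pair $(y,z)$,
\begin{equation}\label{eq:Tsep}
T_\alpha(z)=T_{\tilde\alpha}(y)\quad\text{implies}\quad\alpha=\tilde\alpha=0.
\end{equation}
Indeed, by \eqref{eq:T} the hypothesis says that $\alpha\pi(z)-\tilde\alpha\pi(y)$ is orthogonal to all of $E^2$, so this vector is zero. But $\det(\pi(y),\pi(z))\neq0$ by \eqref{eq:beta}, so $\pi(y)$ and $\pi(z)$ are independent over $E$. This proves \eqref{eq:Tsep}.

Next we shorten the maps $T_\alpha$. The form in \eqref{eq:T} is alternating, so $T_\alpha$ is a sum of maps $b\mapsto\xi\Tr(\eta b)-\eta\Tr(\xi b)$ with $\xi,\eta\in K$. The $q$-polynomial of such a map has no term of degree one. Thus
\[
\omega T_\alpha(b)=\sum_{j=1}^{n-1}(c_jb)^{q^{2j}},
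\]
where each $c_j\in K$ depends $\F_q$-linearly on $\alpha$. Since $\pi(\omega)=0$, we have
\[
0=\Tr\bigl(\omega T_\alpha(b)\bigr)=\Tr\bigl((c_1+\dots+c_{n-1})b\bigr)
\]
for all $b$, whence $c_1+\dots+c_{n-1}=0$. Define $F_\alpha\in\cL_{n-3}$ by
\[
F_\alpha(b)=\sum_{j=0}^{n-3}\bigl((c_1+\dots+c_{j+1})\,b\bigr)^{q^{2j}}.
\]
Comparing coefficients, we find
\[
F_\alpha(b)^{q^2}-F_\alpha(b)^{q^4}=\omega T_\alpha(b).
\]
Hence $F_\alpha(z)=F_{\tilde\alpha}(y)$ implies $T_\alpha(z)=T_{\tilde\alpha}(y)$. Normalized pairs exist by Lemma \ref{lem:norm}. So \eqref{eq:Tsep} shows that the $\F_q$-linear map $\alpha\mapsto F_\alpha$ is injective and that its image is separating.
\end{proof}

The two lemmas together give the construction we are after.

\begin{theorem}\label{thm:odd}
Let $n\geq3$ and $r\geq2n-5$ be odd. For every prime power $q$, the space $\PG(r-1,q^n)$ contains a scattered $\F_q$-linear set of rank $(rn-1)/2$.
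\end{theorem}

\begin{proof}
Lemmas \ref{lem:chain} and \ref{lem:sep}, with $e=n-3$, yield a scattered subspace of $K^{2n-5}$ of dimension
\[
(n-3)n+\frac{n-1}{2}=\frac{(2n-5)n-1}{2}.
\]
Take its direct sum with $(r-2n+5)/2$ copies of $\{(x,x^q)\colon x\in K\}$.
\end{proof}

For $n=5$ only $r=3$ is left. As in \cite{BCMT}, we look for a subspace of $\F_{q^{15}}$ spanned by a two-dimensional $\F_{q^3}$-subspace and one more vector. Our choice of it is suggested by the classical configuration of the eight base points of a net of quadrics.

Let $K=\F_{q^5}$, $E=\F_{q^3}$ and $V=\F_{q^{15}}=K\otimes_{\F_q}E$. For $x\in V$ write $x'=x^{q^5}$ and $x''=x^{q^{10}}$. By a \emph{functional} we mean an $\F_q$-linear map $K\to\F_q$, extended to an $E$-linear map $V\to E$. Every functional $\psi$ satisfies $\psi(x')=\psi(x)'$.

\begin{lemma}\label{lem:frame}
There exist a functional $\psi$ and an element $x\in V$ such that
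\begin{enumerate}[(i)]
\item $1,x,x',x''$ is an $E$-basis of $\ker\psi$;
\item $\psi(xx')=0$;
\item $\psi(xx'x'')\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\{ax+b\colon a\in E^*,\ b\in E\}$ the \emph{class} of $x$. Conditions (i) and (ii) depend only on $\psi$ and on the class of $x$. We first count classes satisfying them.

Up to scalars there are $(q+1)(q^2+1)$ non-zero functionals with $\psi(1)=0$. Fix one of them. The form $\psi(uv)$ is non-degenerate on $K$, and $1^\perp=K\cap\ker\psi$ contains $1$. So it induces a non-degenerate symmetric bilinear form on the three-dimensional space $H=1^\perp/\F_q$. This space is isometric to $E$ with the form $\kappa\Tr_{q^3/q}(uv)$, for some $\kappa\in\F_q^*$. Indeed, for $q$ odd we choose $\kappa$ to match the discriminants, and for $q$ even both spaces have orthonormal bases. The primitive idempotents of $E\otimes_{\F_q}E$ form an orthogonal basis, and the automorphisms of the second factor permute them cyclically. Hence $H\otimes E$ has an orthogonal basis of the form $\bar x,\bar x',\bar x''$. Every lift $x\in\ker\psi$ of $\bar x$ satisfies (i) and (ii), and the class of $x$ corresponds to the subspace $E\bar x$.

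The isometry group of $H$ has order $\gcd(2,q-1)\,q(q^2-1)$, and it permutes the vectors $\bar x$ with this property. An isometry is determined by the image of $\bar x$, and $\bar x$ is not isotropic, so only $\pm1$ stabilize $E\bar x$. We thus get at least $q(q^2-1)$ classes for each $\psi$. By (i), $x$ determines $\psi$ up to a scalar. In total there are at least $q(q^2-1)(q+1)(q^2+1)$ classes.

Suppose that (i) and (ii) hold and (iii) fails. Write $xx'=a_0+a_1x+a_2x'+a_3x''$ with $a_i\in E$. Multiplying by $x''$ and applying $\psi$ gives $a_3\psi((x'')^2)=0$. Since $\bar x''$ is not isotropic, $a_3=0$. As $x'\notin E$, it follows that $x'=\mu(x)$ for a fractional linear map $\mu\in\PGL(2,E)$.

The elements of $V\setminus E$ have degree $5$ over $E$, so $\PGL(2,E)$ acts freely on them. Therefore $\mu''\mu'\mu=1$. By Lang's theorem \cite{Lang}, $H^1(\mathrm{Gal}(E/\F_q),\PGL(2,E))$ is trivial, so $\mu=\nu'\nu^{-1}$ for some $\nu\in\PGL(2,E)$. Then $\nu^{-1}(x)\in K\setminus\F_q$. The group $\PGL(2,q)$ has $q^2+1$ orbits on $K\setminus\F_q$, and each orbit of $\PGL(2,E)$ on $V\setminus E$ is a union of $q^3+1$ classes. So (iii) fails for at most $(q^3+1)(q^2+1)$ of our classes. Since $q^3+1<q(q^2-1)(q+1)$, the lemma follows.
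\end{proof}

\begin{proposition}\label{prop:five}
For every prime power $q$, and for $x$ as in Lemma \ref{lem:frame}, the subspace $U=E+Ex'+\F_qx''$ defines a scattered $\F_q$-linear set of rank $7$ in $\PG(\F_{q^{15}},\F_{q^5})=\PG(2,q^5)$.
\end{proposition}

\begin{proof}
The dimension is $7$ by (i). Suppose that $U$ is not scattered. Since $E+Ex'$ is a hyperplane of $U$, there are $(a,b)\in E^2\setminus\{(0,0)\}$ and $\lambda\in K\setminus\F_q$ with $\lambda(a+bx')\in U$. The functional $\varphi(v)=\psi(\lambda v)$ is not a multiple of $\psi$. By (i), (ii) and their conjugates, $\psi(v)=\psi(xv)=0$ for all $v\in U$. Hence
\[
a\varphi(1)+b\varphi(x')=0,\qquad a\varphi(x)+b\varphi(xx')=0,
\]
and so
\begin{equation}\label{eq:quadric}
\varphi(1)\varphi(xx')=\varphi(x)\varphi(x').
\end{equation}
If $\varphi(1)=0$, then $\varphi(x)=0$ and $\varphi$ vanishes on $\ker\psi$, which is impossible. So we may scale $\varphi$ to have $\varphi(1)=1$.

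The element $w=x-\varphi(x)$ again satisfies (i)--(iii). Moreover $\varphi(w)=0$, and $\varphi(ww')=0$ by \eqref{eq:quadric}. Thus $Y=\ker\varphi\cap\ker\psi$ has the basis $w,w',w''$ over $E$, and it contains $ww'$, $w'w''$ and $w''w$. Put $P=ww'w''$ and $I=Y+EP$. Expanding $ww'$ in this basis and multiplying by $w''$, we obtain
\[
P\in\delta(w'')^2+Y\quad\text{for some }\delta\in E,
\]
and $\delta\neq0$ by (iii). Hence $(w'')^2\in I$. As $I$ is stable under conjugation, it contains the product of any two elements of $Y$. In particular $wY\subseteq I$, and
\[
wP\in\delta(ww'')w''+wY\subseteq I.
\]
So $wI\subseteq I$, and $I$ is a non-zero vector space over $E(w)=V$. This contradicts $\dim_EI\leq4$.
\end{proof}

Taking the even case from \cite[Theorem 2.4]{CMPZ17}, we can summarize as follows.

\begin{theorem}\label{thm:main}
Let $r,n\geq2$ and let $q$ be any prime power. If $rn$ is even, or $r\geq2n-5$, or $n\leq 6$, then a maximum scattered $\F_q$-linear set of $\PG(r-1,q^n)$ has rank $\lfloor rn/2\rfloor$.
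\end{theorem}

\section{Maximum $h$-scattered subspaces}\label{sec:h}

In this section $n$ has any parity and $1\leq h\leq n-2$. We put
\[
m=h+1,\qquad g=\gcd(n,m),\qquad t=\frac ng,\qquad \nu=\frac{q^g-1}{q-1},\qquad e=t\nu-1,
\]
and $F=\F_{q^g}$. We say that an $\F_q$-subspace $U$ of $K^r$ has property $(P_m)$ if
\[
\lambda_1u_1+\dots+\lambda_mu_m=0\quad\text{implies}\quad u_1=\dots=u_m=0
\]
whenever $u_1,\dots,u_m\in U$ and $\lambda_1,\dots,\lambda_m\in K$ are independent over $\F_q$. This is the relation criterion of \cite[Lemma 2.2]{GN} in another form. Property $(P_2)$ is \eqref{eq:crit}, and $(P_m)$ is preserved by direct sums.

Let $\lambda_1,\dots,\lambda_m\in K$ be independent over $\F_q$. Their Moore determinant $\Delta=\det(\lambda_i^{q^{k-1}})_{1\leq i,k\leq m}$ is non-zero. Their $\F_q$-span is the set of roots of a polynomial
\[
p(X)=X^{q^m}+a_{m-1}X^{q^{m-1}}+\dots+a_0X,\qquad a_0=(-1)^m\Delta^{q-1};
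\]
see \cite[Section 3.4]{LN}. For $v_1,\dots,v_m\in K$, put $A_k=\sum_i\lambda_iv_i^{q^k}$. From $\Delta\neq0$ and from $\sum_ip(\lambda_i)v_i^{q^m}=0$ we get, respectively,
\begin{align}
A_0=\dots=A_{m-1}=0\quad&\Longrightarrow\quad v_1=\dots=v_m=0,\label{eq:moore}\\
A_1=\dots=A_{m-1}=0\quad&\Longrightarrow\quad A_m=-a_0^{-1}A_0^{q^m}.\label{eq:rec}
\end{align}
By \eqref{eq:moore}, the subspace $G=\{(x,x^q,\dots,x^{q^{m-1}})\colon x\in K\}$ of $K^m$ has property $(P_m)$.

As in Sheekey's construction of twisted Gabidulin codes \cite{Sheekey}, we use the fact that $\N_{q^n/q}(a_0)=(-1)^{mn}$. It shows that $\N_{q^n/q^g}(a_0^{-1})$ lies in the set
\[
C=\{c\in F\colon \N_{q^g/q}(c)=(-1)^{mn}\},
\]
which has $\nu$ elements. For each $c\in C$ fix $b_c\in K$ with $\N_{q^n/q^g}(b_c)=c$, and let $\phi_c(v)=b_cv^{q^m}$. The automorphism $v\mapsto v^{q^m}$ generates the Galois group of $K$ over $F$. Hence $\phi_c$ is $F$-linear and $\phi_c^t(v)=cv$.

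Multiplying all the $\lambda_i$ by $y\in K^*$ multiplies $a_0$ by $y^{q^m-1}$. By Hilbert's Theorem 90, when checking $(P_m)$ we may therefore assume that
\begin{equation}\label{eq:normal}
a_0^{-1}=b_c\quad\text{for some }c\in C.
\end{equation}

\begin{lemma}\label{lem:interp}
For each $F$-linear map $\tau\colon K\to K$ there are unique $f_0(\tau),\dots,f_e(\tau)\in K$ such that
\[
\tau(v)=\sum_{j=0}^{e}\phi_c^j\bigl(f_j(\tau)v\bigr)\qquad\text{for all }v\in K\text{ and all }c\in C.
\]
They depend $\F_q$-linearly on $\tau$.
\end{lemma}

\begin{proof}
Consider the $\F_q$-linear map $K^{t\nu}\to\prod_{c\in C}\mathrm{End}_F(K)$ which sends $(f_0,\dots,f_e)$ to the family of maps
\[
v\longmapsto\sum_{j=0}^{e}\phi_c^j(f_jv)=\sum_{k=0}^{t-1}\phi_c^k\Bigl(v\sum_{l=0}^{\nu-1}f_{k+tl}\,c^l\Bigr).
\]
Suppose that all these maps vanish. By the linear independence of field automorphisms, $\sum_lf_{k+tl}c^l=0$ for all $k$ and all $c\in C$. Since $|C|=\nu$, all the $f_j$ are zero. So the map is injective. Its domain and codomain both have $|K|^{t\nu}$ elements, so it is bijective.
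\end{proof}

Let $Z$ be an $F$-space. An $\F_q$-space $W$ of $F$-linear maps $K\to Z$ will be called \emph{$m$-separating} if $\sum_{i=1}^m\rho^{(i)}(\lambda_i)=0$, with $\rho^{(i)}\in W$ and $\lambda_1,\dots,\lambda_m$ independent over $\F_q$, forces all the $\rho^{(i)}$ to be zero. The next two lemmas play the roles of Lemmas \ref{lem:chain} and \ref{lem:sep}.

\begin{lemma}\label{lem:chainh}
If there is an $m$-separating space $W$ of maps $K\to K^z$ with $\dim_{\F_q}W=s$, then $K^{z(em+1)}$ contains an $\F_q$-subspace of dimension $zen+s$ with property $(P_m)$.
\end{lemma}

\begin{proof}
Let $\bx=(x_1,\dots,x_e)\in K^e$ and $\tau\in\mathrm{End}_F(K)$. Put $x_0=x_{e+1}=0$, and let $u(\bx,\tau)\in K^{em+1}$ be the vector with coordinates
\[
x_j^{q^k}\quad(1\leq j\leq e,\ 1\leq k\leq m-1),\qquad f_j(\tau)+x_j+x_{j+1}^{q^m}\quad(0\leq j\leq e).
\]
The map $u$ is $\F_q$-linear and injective. Suppose that $\sum_i\lambda_iu(\bx^{(i)},\tau^{(i)})=0$, where the $\lambda_i$ are independent and satisfy \eqref{eq:normal}. Put $w_j=\sum_i\lambda_ix_j^{(i)}$. The coordinates of the first kind and \eqref{eq:rec} give $\sum_i\lambda_i(x_j^{(i)})^{q^m}=-\phi_c(w_j)$. Hence the coordinates of the second kind give
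\begin{equation}\label{eq:linkh}
\sum_{i=1}^mf_j(\tau^{(i)})\lambda_i=\phi_c(w_{j+1})-w_j,\qquad 0\leq j\leq e.
\end{equation}
Apply $\phi_c^j$ and sum over $j$. The right hand side telescopes to zero, so Lemma \ref{lem:interp} gives $\sum_i\tau^{(i)}(\lambda_i)=0$. If moreover all the $\tau^{(i)}$ are zero, then all the $w_j$ are zero by \eqref{eq:linkh}, and all the $\bx^{(i)}$ are zero by \eqref{eq:moore}.

Now define
\[
U=\bigl\{\bigl(u(\bx_1,\rho_1),\dots,u(\bx_z,\rho_z)\bigr)\colon \bx_1,\dots,\bx_z\in K^e,\ \rho=(\rho_1,\dots,\rho_z)\in W\bigr\}.
\]
It has dimension $zen+s$. Consider a relation $\sum_i\lambda_iu_i=0$ in $U$ satisfying \eqref{eq:normal}, and let $\rho^{(i)}\in W$ correspond to $u_i$. The first conclusion above, applied to each of the $z$ blocks, gives $\sum_i\rho^{(i)}(\lambda_i)=0$. So all the $\rho^{(i)}$ are zero, and the second conclusion gives $u_i=0$ for each $i$.
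\end{proof}

The following lemma is a simple version of the auxiliary field argument of \cite{GN}.

\begin{lemma}\label{lem:seph}
If $s\geq mn$ and $zn\geq ms$, then there is an $m$-separating space of maps $K\to K^z$ of dimension $s$.
\end{lemma}

\begin{proof}
Let $Z_0=F^{m/g}$, so that $\dim_{\F_q}Z_0=m$, and let $\ell_1,\dots,\ell_M$ be an $\F_q$-basis of $\mathrm{Hom}_F(K,Z_0)$. For each $m$-dimensional $\F_q$-subspace $S$ of $K$, choose bases of $S$ and $Z_0$ over $\F_q$ and put
\[
D_S=\det\bigl(X_1\ell_1|_S+\dots+X_M\ell_M|_S\bigr)\in\F_q[X_1,\dots,X_M].
\]
A uniformly random element of $\mathrm{Hom}_F(K,Z_0)$ annihilates a given non-zero vector with probability $q^{-m}$, and $S$ has fewer than $q^m$ one-dimensional subspaces. So some element is injective on $S$, and $D_S\neq0$.

Each $S$ has at least $m$ ordered bases. Hence the product of all the $D_S$ has degree less than $q^{mn}\leq q^s$. It follows that, with $E=\F_{q^s}$, there is $\theta=(\theta_1,\dots,\theta_M)\in E^M$ such that $D_S(\theta)\neq0$ for all $S$. For $\alpha\in E$ define the $F$-linear map
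\[
\rho_\alpha\colon K\to Z_0\otimes_{\F_q}E,\qquad \rho_\alpha(v)=\sum_{k=1}^M\ell_k(v)\otimes\theta_k\alpha,
\]
where $F$ acts on the first factor. If $\lambda_1,\dots,\lambda_m$ is a basis of $S$, then $(\alpha_1,\dots,\alpha_m)\mapsto\sum_i\rho_{\alpha_i}(\lambda_i)$ is an $E$-linear map whose determinant is a non-zero multiple of $D_S(\theta)$. Thus the maps $\rho_\alpha$ form an $m$-separating space of dimension $s$. Finally, $Z_0\otimes E$ has dimension $ms/g\leq zn/g$ over $F$, so it embeds $F$-linearly in $K^z$.
\end{proof}

\begin{theorem}\label{thm:h}
Let $1\leq h\leq n-2$, let $g=\gcd(n,h+1)$ and let $q$ be any prime power. If
\[
r\geq(h+1)^2(h+2)\cdot\frac ng\cdot\frac{q^g-1}{q-1},
\]
then the largest dimension of an $h$-scattered subspace of $V(r,q^n)$ is $\lfloor rn/(h+1)\rfloor$. It is attained by a subspace with property $(P_{h+1})$.
\end{theorem}

\begin{proof}
The upper bound is \cite[Theorem 2.3]{CMPZ21}. Choose $z\equiv r\pmod m$ with $m^2\leq z<m^2+m$, and put $s=\lfloor zn/m\rfloor\geq mn$. Then $r_1=z(em+1)$ satisfies $r_1\equiv r\pmod m$ and $r_1\leq zmt\nu<r$. By Lemmas \ref{lem:chainh} and \ref{lem:seph}, $K^{r_1}$ contains a subspace with property $(P_m)$ of dimension $zen+s=\lfloor r_1n/m\rfloor$. Adding $(r-r_1)/m$ copies of $G$, we get a subspace $U$ of $K^r$ with property $(P_m)$ and dimension $\lfloor rn/m\rfloor$.

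By $(P_m)$ we have $n\dim_K\la U\ra_K\geq m\dim_{\F_q}U>(r-1)n$, so $U$ spans $K^r$. Suppose that $v_1,\dots,v_m\in U$ are independent over $\F_q$ and that $\sum_j\mu_jv_j=0$ with $\mu_j\in K$. Write $\mu_j=\sum_ic_{ij}\lambda_i$, with $c_{ij}\in\F_q$ and $\lambda_1,\dots,\lambda_m$ independent over $\F_q$. Property $(P_m)$ gives $\sum_jc_{ij}v_j=0$ for each $i$, so all the $\mu_j$ vanish. Hence $v_1,\dots,v_m$ lie in no $h$-dimensional $K$-subspace, and $U$ is $h$-scattered.
\end{proof}

\begin{remark}\rm
For $g=1$ the bound on $r$ is $(h+1)^2(h+2)n$. For $g=h+1$ the divisibility in \eqref{eq:GN} always holds, and \cite{GN} gives a better bound. So the conclusion of Theorem \ref{thm:h} holds above a bound independent of $q$ whenever $n$ or $h+1$ is prime. We do not know whether this is so for all $n$ and $h$.
\end{remark}

\section{Maximum scattered subspaces and quasi-MRD codes}\label{sec:codes}

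Let $N\geq n$, and let $\cC$ be an $\F_q$-space of $n\times N$ matrices over $\F_q$ in which the least rank of a non-zero element is $d$. Deleting $d-1$ rows is injective on $\cC$, which gives the Singleton bound \cite{Delsarte}
\begin{equation}\label{eq:singleton}
\dim_{\F_q}\cC\leq N(n-d+1).
\end{equation}
The code $\cC$ is \emph{MRD} if equality holds. It is \emph{quasi-MRD} \cite{CGLR} if $N$ does not divide its dimension and $d$ is the largest value that \eqref{eq:singleton} allows for that dimension. Subcodes of MRD codes provide quasi-MRD codes easily. The difficulty is to have $\F_{q^n}$-linearity on the short side as well. The construction of \cite[Theorem 3.2]{CMPZ17} achieves this when applied to our subspaces.

\begin{theorem}
Let $r,n\geq3$ be odd, with $r\geq2n-5$ or $n=5$, and put $N=(rn+1)/2$. For every $q$ there is a quasi-MRD code of $\F_q$-linear maps $K\to\F_q^N$, of dimension $rn$ and minimum distance $n-1$, which is closed under right composition with the maps $x\mapsto\mu x$, $\mu\in K$.
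\end{theorem}

\begin{proof}
Let $U$ be a scattered subspace of $K^r$ of dimension $(rn-1)/2$, and identify $K^r/U$ with $\F_q^N$. For $v\in K^r$ consider the map $x\mapsto xv+U$. If $v\neq0$, its kernel has dimension at most one. So these maps form a code of dimension $rn=2N-1$ with $d\geq n-1$, and \eqref{eq:singleton} excludes $d=n$. Composing with $x\mapsto\mu x$ replaces $v$ by $\mu v$.
\end{proof}

We can also use our subspaces as parity checks; compare \cite{ZZ} and \cite[Section 2]{GN}. The rank of a vector of $K^N$ is the dimension of the $\F_q$-span of its coordinates.

\begin{theorem}
Let $3\leq d\leq n$ and $g=\gcd(n,d-1)$. Assume that
\[
N\geq d(d-1)\cdot\frac{n^2}{g}\cdot\frac{q^g-1}{q-1},
\]
or that $d=3$, $n\geq5$ and $N>n(n-3)$. Then the largest dimension of a $K$-linear code in $K^N$ with minimum rank distance at least $d$ is $\lfloor N(n-d+1)/n\rfloor$.
\end{theorem}

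\begin{proof}
The upper bound follows from \eqref{eq:singleton}. Put $m=d-1$ and $r=\lceil mN/n\rceil$. By Theorem \ref{thm:h} or Theorem \ref{thm:main}, $K^r$ contains a subspace with property $(P_m)$ of dimension $\lfloor rn/m\rfloor\geq N$. Let $B$ be an $r\times N$ matrix whose columns are $\F_q$-independent vectors of this subspace. A vector of rank at most $m$ can be written as $\sum_{i=1}^m\lambda_ic_i$, with $c_i\in\F_q^N$ and the $\lambda_i$ independent over $\F_q$. If it lies in $\ker B$, then $(P_m)$ gives $Bc_i=0$, and hence $c_i=0$, for each $i$. So $\ker B$ has minimum distance at least $d$, and its dimension is at least $N-r=\lfloor N(n-d+1)/n\rfloor$.
\end{proof}

We end with the question that Theorem \ref{thm:main} leaves open: is the maximum rank $(rn-1)/2$ also when $n\geq7$ and $r$ are odd and $3\leq r\leq2n-7$? By taking direct sums, a positive answer for $r=3$ would settle all these cases. The first one is the existence of a scattered linear set of rank $10$ in $\PG(2,q^7)$ for every $q$.

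\end{document}
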